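\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\newcommand{\ac}{\mathsf{AC}^0}
\newcommand{\tc}{\mathsf{TC}^0}
\newcommand{\gc}{\mathsf{GC}^0}
\newcommand{\g}{\mathsf{G}}
\newcommand{\OR}{\mathsf{OR}}
\newcommand{\AND}{\mathsf{AND}}
\newcommand{\dt}{\mathsf{DT}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{remark}{Remark}

\title{Tight Bounds on the Cost of Counting in Circuits Between AC0 and TC0}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kumar showed that $\ac$ lower bounds survive when every gate may count up to a small threshold $k$. We let some gates count arbitrarily high, and charge for it. A threshold gate that counts up to $\kappa$ costs $\kappa$, whatever its fan-in, while $\AND$, $\OR$ and Kumar's $\g(k)$ gates are free. We determine the cost of parity in constant depth for every number of counting layers.
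\begin{itemize}
\item With $r$ counting layers, parity on $n$ bits costs $n^{1+1/(2^r-1)}$, up to a factor polynomial in $k$ and the logarithm of the size. Only a small power of $n$ is lost even when $k=n^{\eps}$, the size is $2^{n^\eps}$, and the weights have $n^\eps$ bits. The matching circuits have polynomial size.
\item More generally, we determine which vectors of per-layer budgets suffice for parity, with the same precision.
\end{itemize}
Thus one theorem gives both an exponential size bound of H\aa stad's type and a superlinear wire bound of the type due to Impagliazzo, Paturi and Saks, and its cost exponent is optimal for every $r$. The main tool is a plank theorem for low-degree polynomials on the vertices of the hypercube.
\end{abstract}

\tableofcontents

\section{Introduction}

Lower bounds for parity look very different on the two sides of the boundary between $\ac$ and $\tc$. Depth-$d$ $\ac$ circuits need size $2^{\Omega(n^{1/(d-1)})}$ \cite{Has86}. For depth-$d$ threshold circuits, Impagliazzo, Paturi and Saks \cite{IPS97} proved a bound of $n^{1+\Omega(C^{-d})}$ wires with $C=1+\sqrt2$. Zhou and Li \cite{ZL26} recently lowered the base to $C=2$. The best constructions, due to Paturi and Saks \cite{PS94}, have base $(1+\sqrt5)/2$. The base matters: Chen and Tell \cite{CT19} showed that such bounds for every $C>1$, for suitable $\mathsf{NC}^1$-complete problems, would separate $\tc$ from $\mathsf{NC}^1$.

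Two lines of work move from $\ac$ towards $\tc$ while keeping a large size bound. The first limits the \emph{number} of threshold gates. Beigel \cite{Bei94} handled $n^{o(1)}$ majority gates at size $2^{n^{o(1)}}$, and \cite{GS10,CSS18} handle $n^{O(1/d)}$ threshold gates. More gates can be allowed if the size is only slightly superpolynomial \cite{LS11,ST18,Kum23}. The second line limits \emph{how high} each gate counts. Kumar \cite{Kum23} introduced the following gates and proved exponential lower bounds for $k$ up to $\Omega(n^{1/d})$. Grewal and Kumar \cite{GK24} extended the polynomial method to them.

\begin{defn}[$\g(k)$ gates and cost]
A gate is in $\g(k)$ if, after some of its inputs are negated, it is constant on all inputs with at least $k$ ones. The \emph{cost} of a gate is the least $k\ge1$ for which it is in $\g(k)$.
\end{defn}

$\AND$ and $\OR$ cost $1$. The $\kappa$-$\OR$ gate, which tests whether at least $\kappa$ inputs are $1$, costs at most $\kappa$ for any fan-in, and so does its dual $\kappa$-$\AND$. No gate costs more than its fan-in. Constant-depth circuits of $\g(k)$ gates form the class $\gc(k)$.

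Kumar's aim was to measure how much counting $\ac$ needs in order to become stronger. A cap on every gate stops the measurement early: his bound does not apply once the circuit has gates of cost $n^{1/d}$. The wire bounds do allow large gates, but they charge for the entire circuit, so they say nothing about circuits of even quadratic size. We replace the cap by a budget, and charge only for the large gates.

\begin{defn}[Counting layers]\label{def:model}
A \emph{$\gc(k)$ circuit with $r$ counting layers} has two kinds of gates.
\begin{itemize}
\item \emph{Free gates} are arbitrary $\g(k)$ gates.
\item \emph{Counting gates} are threshold gates $[\sum_i w_iy_i\ge\theta]$ with integer weights $|w_i|\le 2^k$ and any fan-in.
\end{itemize}
The counting gates carry labels in $\{1,\dots,r\}$ that increase strictly along every path. Layer $i$ consists of the gates labeled $i$, and $K_i$ is their total cost. The \emph{cost of the circuit} is $K=\sum_iK_i$.
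\end{defn}

A labeling exists exactly when no path contains more than $r$ counting gates. Free gates may appear below, between and above the counting layers. The cost is at most the number of wires entering counting gates, and can be exponentially smaller.

\subsection{Our Results}

Throughout, $d$ is the total depth, $s$ is the total size, and
\[ t:=k+\log(sn). \]
Our main result determines the cost of parity.

\begin{thm}[The Cost of Parity]\label{thm:main}
For all $d,r\ge1$ there is a constant $c$ such that the following holds. If a depth-$d$ size-$s$ $\gc(k)$ circuit with $r$ counting layers computes parity on $n>t^c$ bits, then its cost satisfies
\[ K\ \ge\ n\cdot\left(\frac{n}{t^c}\right)^{1/(2^r-1)}. \]
Conversely, parity has polynomial-size circuits of depth $3r+2$ and cost $O(n^{1+1/(2^r-1)})$, with $r$ layers of $\kappa$-$\OR$ gates and with $\AND$ and $\OR$ as the only free gates.
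\end{thm}

So one, two and three counting layers need cost about $n^2$, $n^{4/3}$ and $n^{8/7}$. For polynomial size and $k=\mathrm{polylog}(n)$, the bounds agree up to polylogarithmic factors. For every $\gamma>0$ there is an $\eps>0$ such that size $2^{n^\eps}$ and $k=n^\eps$ still force cost $n^{1+1/(2^r-1)-\gamma}$. In particular, this much free circuitry cannot make up for one missing counting layer. To our knowledge, no earlier lower bound tolerates both exponentially many $\AND/\OR$ gates and $n^{1+\Omega(1)}$ wires into arbitrarily placed majority gates.

The lower bound follows from a structure theorem that tracks each layer separately. Define
\begin{equation}\label{eq:rec}
N_0=n,\qquad N_i=\frac{N_{i-1}^2}{\max\{K_i,N_{i-1}\}}\quad(1\le i\le r).
\end{equation}

\begin{thm}[Simplification Theorem]\label{thm:simp}
For all $d,r\ge1$ there is a constant $c$ such that every depth-$d$ size-$s$ $\gc(k)$ circuit with $r$ counting layers has a subcube of dimension at least $\lfloor N_r/t^c\rfloor$ on which each of its gates has decision tree depth at most $ct$.
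\end{thm}

The recurrence is exactly right. Parity forces $N_r\le t^{O(1)}$. In the other direction, any budgets with $N_r\le1$ suffice up to constant factors (Theorem~\ref{thm:upper}).

The theorem also applies when there are no free gates.

\begin{cor}\label{cor:pure}
For each $d\ge2$, a depth-$d$ circuit for parity made of threshold gates with $k$-bit integer weights has at least $n^{1+1/(2^{d-1}-1)}/(k+\log n)^{O(1)}$ wires.
\end{cor}

This has the same base as \cite{ZL26}. The upper bound in Theorem~\ref{thm:main} explains why the base $2$ is a natural stopping point. An argument that is indifferent to $\AND/\OR$ gates between the threshold layers cannot give a smaller one.

Three limits should be stated. We do not close the gap between the bases $2$ and $(1+\sqrt5)/2$ for circuits without free gates. Our weights are bounded by $2^k$, whereas \cite{IPS97,ZL26} allow arbitrary real weights. Finally, we do not optimize $c$, so Kumar's dependence on $k$ is better when there are no counting gates.

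\section{Overview of the Proof}

We work from the inputs upwards, passing to smaller subcubes until every gate is a shallow decision tree. Kumar's switching lemma takes care of the free gates. The task is to pass a counting layer of cost $\delta N$ on $N$ live variables while keeping about $N/\delta$ of them alive.

A uniformly random restriction cannot do this. Take a block of $\delta^2$ variables, and $\delta$ thresholds near the middle of its range. These gates cost about $\delta$ per variable, and with constant probability they determine the parity of the block. In fact, parity can be computed on almost all inputs at cost about $n^{1+1/(3^r-1)}$ (Theorem~\ref{thm:avg}). We therefore have to fix the variables to atypical values.

\subsection{The Plank Lemma}

When we reach a counting layer, each of its gates tests the sign of a low-degree integer polynomial $L_i$. We want a point $x$ at which every $L_i$ is at least $M_i$ ``steps'' from zero, where a step is the change caused by flipping one coordinate. Lemma~\ref{lem:plank} finds such a point after discarding roughly $\sum_iM_i$ coordinates.

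The proof uses the fact that a polynomial of degree $D$ is sensitive to only $O(D)$ coordinates, on average, when points are weighted by its square. The natural choice is $\prod_iL_i$. However, two factors can change sign together and leave the product unchanged. We avoid this by using a tensor product of vectors
\[ \big(w,\ L_i(x)-uw\big)\in\mathbb R^2, \]
one for each dyadic scale $w$ and each integer $u$ with $|u|\le2M_i$. If $L_i(x)$ is within $M_i$ steps of zero, then one step turns one of these vectors by a constant angle. Cosines multiply under tensor products, so the other factors cannot undo the turn.

\subsubsection{Comparison to Earlier Work}

Finding a point far from many hyperplanes is the plank problem \cite{Bal91}. Yehuda and Yehudayoff \cite{YY21} brought it into the study of hypercube slicing and threshold circuits. Further slicing bounds appear in \cite{Kle23,SX25a}, and a nearly linear one in \cite{Sli26}. That line of work concerns linear forms. Here the free gates below a counting gate make its form nonlinear, and we need a large subcube instead of one edge. Wire bounds for circuits with polynomial threshold gates were proved by random restrictions in \cite{KKL17}.

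Products of affine forms are a standard tool for hyperplane covers \cite{ABCO88}, for slicing with bounded coefficients \cite{SX25b}, and for plank theorems \cite{OM21}. Our ladder of dyadic scales follows Newman's rational approximation \cite{New64}, which Paturi and Saks \cite{PS94} applied to majority circuits.

\subsection{From a Point to a Subcube}

We choose the live variables at random \emph{after} choosing $x$, each with probability about $1/\delta$. Few pairs of live variables then meet in a common decision tree near $x$, and we delete one variable from each such pair. On the resulting subcube every $L_i$ is linear. A gate of large fan-in has fewer than $M_i$ relevant live variables, so it is constant. A gate of small fan-in has only logarithmically many.

\subsection{Putting It All Together}

The argument above charges a gate for its fan-in. A hashing step, using only free gates, first reduces the fan-in of every counting gate to about its cost. Each counting layer then takes $N$ live variables to about $N^2/K_i$. This is the recurrence \eqref{eq:rec}.

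\section{Preliminaries}

\subsection{Notation and Restrictions}

Logarithms are in base $2$, and $[N]=\{1,\dots,N\}$. Hidden constants may depend on $d$ and $r$. We assume $n,s\ge2$ and $k\ge1$, so $t\ge3$ and constants can be absorbed into powers of $t$.

For $x\in\bits^N$, let $x^j$ be $x$ with coordinate $j$ flipped, and put $\Delta_jL(x)=L(x^j)-L(x)$. A \emph{subcube} is obtained by fixing the coordinates outside a set $S$ of \emph{live} variables. Its dimension is $|S|$. The random restriction $R_p$ leaves each variable live independently with probability $p$, and fixes the others uniformly.

\subsection{Models of Computation}

Size is the number of wires. Negations may be placed on any wire, and count towards neither size nor depth. We write $\dt(f)$ for decision tree depth. A function with $\dt(f)\le\tau$ is a real polynomial of degree at most $\tau$. We use one result on $\g(k)$ gates, which combines Kumar's switching lemma with his depth reduction lemma.

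\begin{thm}[{\cite[Theorem 4.1 and Lemma 4.9]{Kum23}}]\label{thm:kumar}
Let $f$ be a $\g(k)$ gate applied to functions of decision tree depth at most $w$. Then
\[ \Pr_{\rho\sim R_p}[\dt(f|_\rho)\ge\tau]\le 2^k(20pw)^\tau. \]
\end{thm}

We only need the case $p=1/(40w)$ and $\tau=w\ge3$.

\subsection{Probability and Fourier Analysis}

If $X$ is a sum of independent $\bits$-valued variables, the Chernoff bound gives
\begin{equation}\label{eq:chernoff}
\Pr[X\ge R]\le2^{-R}\qquad\text{for all }R\ge6\,\E X.
\end{equation}
A binomial variable with mean $\mu$ is at least $\lfloor\mu\rfloor$ with probability at least $1/2$.

If $h:\bits^N\to\mathbb R$ has degree at most $D$, then
$\sum_j\E_x(\Delta_jh(x))^2=4\sum_T|T|\,\widehat h(T)^2\le4D\,\E_xh(x)^2$.
Summing over coordinates, every vector-valued $F$ whose coordinates have degree at most $D$ satisfies
\begin{equation}\label{eq:energy}
\sum_{j=1}^N\E_x\|F(x^j)-F(x)\|^2\le4D\,\E_x\|F(x)\|^2.
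\end{equation}

\section{Simplification Theorem for Circuits With Counting Layers}

\begin{lem}[Plank Lemma]\label{lem:plank}
Let $\tau,b,M_1,\dots,M_m$ be positive integers. Let $L_1,\dots,L_m:\bits^N\to\mathbb Z$ have degree at most $\tau$ and satisfy $\max L_i-\min L_i<2^b$. Then there are a point $x\in\bits^N$ and a set $B\subseteq[N]$ with
\[ |B|\le100\,\tau b\sum_{i=1}^mM_i \]
such that, for all $i\in[m]$ and $j\notin B$,
\[ \Delta_jL_i(x)=0\qquad\text{or}\qquad|L_i(x)|>M_i\,|\Delta_jL_i(x)|. \]
\end{lem}

\begin{proof}
For each $x$, let $B(x)$ be the set of coordinates $j$ for which some $i$ violates the conclusion. Define
\[ F(x)=\bigotimes_{i=1}^m\ \bigotimes_{a=0}^{b-1}\ \bigotimes_{u=-2M_i}^{2M_i}\big(2^a,\ L_i(x)-u2^a\big). \]
No factor is ever the zero vector, so $F(x)\ne0$ for all $x$. Each coordinate of $F$ has degree at most
\[ D:=\tau b\sum_i(4M_i+1)\le5\tau b\sum_iM_i. \]

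We claim that
\begin{equation}\label{eq:turn}
j\in B(x)\quad\Longrightarrow\quad\|F(x^j)-F(x)\|^2\ge\tfrac15\|F(x)\|^2.
\end{equation}
Take $i$ such that $\Delta:=\Delta_jL_i(x)$ is nonzero and $|L_i(x)|\le M_i|\Delta|$. Since $1\le|\Delta|<2^b$, there is $w=2^a$ with $0\le a<b$ and $w\le|\Delta|<2w$. Let $u$ be an integer nearest to $L_i(x)/w$. Then $|u|\le2M_i$, so $(i,a,u)$ indexes a factor of $F$. This factor equals $w(1,\alpha)$ at $x$ and $w(1,\alpha+z)$ at $x^j$, where $|\alpha|\le1/2$ and $z=\Delta/w$ satisfies $|z|\ge1$. The squared sine of the angle between these two vectors is
\[ \frac{z^2}{(1+\alpha^2)(1+(\alpha+z)^2)}\ \ge\ \frac{z^2}{\frac54\,(z^2+|z|+\frac54)}\ \ge\ \frac{16}{65}\ >\ \frac15. \]
The cosine of the angle between $F(x)$ and $F(x^j)$ is the product of the cosines for the individual factors. Its square is therefore at most $4/5$. Hence the squared distance from $F(x)$ to the line spanned by $F(x^j)$ is at least $\|F(x)\|^2/5$, which proves \eqref{eq:turn}.

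Combining \eqref{eq:turn} with \eqref{eq:energy} gives
\[ \E_x\big[\,|B(x)|\cdot\|F(x)\|^2\,\big]\le20D\,\E_x\|F(x)\|^2. \]
So some $x$ has $|B(x)|\le20D\le100\tau b\sum_iM_i$. Take $B=B(x)$.
\end{proof}

We next turn the point into a subcube. In this lemma, gates are charged for their fan-in.

\begin{lem}[One Counting Layer]\label{lem:count}
Let $\tau,b$ and $K\ge N$ be positive integers, and put $\Lambda=\lceil\log(64K^2)\rceil$. Consider a family of gates $[L_g\ge0]$ on $\bits^N$, where
\[ L_g=\sum_{i=1}^{f_g}w_{g,i}\,\phi_{g,i}-\theta_g. \]
Suppose that each $\phi_{g,i}$ is a $\bits$-valued decision tree of depth at most $\tau$, that $\theta_g$ and the $w_{g,i}$ are integers with $\sum_i|w_{g,i}|<2^b$, that $f_g\ge1$, and that $\sum_gf_g\le K$. Then there is a subcube of dimension at least
\[ \left\lfloor\frac{N^2}{1600\,b\Lambda\tau^2K}\right\rfloor \]
on which every gate in the family depends on at most $\Lambda$ variables.
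\end{lem}

\begin{proof}
Let $p=N/(400b\Lambda\tau^2K)$, so the required dimension is $\lfloor pN/4\rfloor$. We may assume $pN\ge4$, since otherwise a single point will do. Put $\mu_g=p\tau f_g$. Call $g$ \emph{large} if $\mu_g\ge1$, and \emph{small} otherwise. Set
\[ M_g=\begin{cases}\lceil\Lambda\mu_g\rceil&\text{if $g$ is large,}\\ \Lambda&\text{if $g$ is small.}\end{cases} \]
Since $\Lambda\ge6$, in both cases $M_g\ge\max\{6\mu_g,\Lambda\}$.

\paragraph{Choosing the base point.}
Apply Lemma~\ref{lem:plank} to the polynomials $L_g$ of the large gates. For these gates $M_g\le2\Lambda p\tau f_g$, so we get a point $x$ and a set $B$ with
\[ |B|\le100\tau b\cdot2\Lambda p\tau K=N/2. \]
If there are no large gates, take any $x$ and $B=\emptyset$.

\paragraph{Choosing the live variables.}
For a tree $\phi$, let $\Pi_\phi(y)$ be the set of variables it queries on input $y$. Let $V_g=\bigcup_i\Pi_{\phi_{g,i}}(x)$, so that $|V_g|\le\tau f_g$. Call a pair of distinct variables $\{j,j'\}$ a \emph{conflict} if one of the trees $\phi$ has
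\[ j\in\Pi_\phi(x)\qquad\text{and}\qquad j'\in\Pi_\phi(x)\cup\Pi_\phi(x^j). \]
There are at most $2\tau^2K$ conflicts.

Form $S_0$ by including each variable outside $B$ independently with probability $p$. Let $Y$ be the number of conflicts contained in $S_0$. Let $\mathcal E$ be the event that $|S_0\cap V_g|\ge M_g$ for some gate $g$. There are at most $K$ gates, so \eqref{eq:chernoff} gives $\Pr[\mathcal E]\le K2^{-\Lambda}$. Therefore
\[ \E\big[\,|S_0|-Y-N\cdot\mathbf 1_{\mathcal E}\big]\ \ge\ \frac{pN}2-2\tau^2Kp^2-NK2^{-\Lambda}\ \ge\ \frac{pN}2-\frac{pN}8-\frac1{64}\ \ge\ \frac{pN}4. \]
Fix an outcome that attains this bound. The quantity in brackets is positive, so $\mathcal E$ does not occur. Deleting one variable from each conflict in $S_0$ leaves a set $S$ such that
\begin{itemize}
\item $|S|\ge pN/4$ and $S\cap B=\emptyset$,
\item $S$ contains no conflict, and
\item $|S\cap V_g|<M_g$ for every $g$.
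\end{itemize}
Let $Q$ be the subcube of points that agree with $x$ outside $S$.

\paragraph{The forms are linear on $Q$.}
Fix a tree $\phi$ and a point $y\in Q$. If $\Pi_\phi(x)$ misses $S$, then $y$ follows the same path as $x$. Otherwise $\Pi_\phi(x)$ contains exactly one $j\in S$, and $\Pi_\phi(x^j)$ contains no other element of $S$. Then $y$ follows the path of $x$ if $y_j=x_j$, and the path of $x^j$ if $y_j\ne x_j$. Also $\Delta_{j'}\phi(x)=0$ whenever $j'\notin\Pi_\phi(x)$. Summing over the trees that feed a gate gives
\begin{equation}\label{eq:linear}
L_g(y)=L_g(x)+\sum_{j\in S\cap V_g:\ y_j\ne x_j}\Delta_jL_g(x)\qquad\text{for all }y\in Q.
\end{equation}

A small gate thus depends on fewer than $\Lambda$ variables on $Q$. Now let $g$ be large. If $\Delta_jL_g(x)=0$ for all $j\in S\cap V_g$, then $L_g$ is constant on $Q$. Otherwise Lemma~\ref{lem:plank} shows that $L_g(x)\ne0$, and that every term of the sum in \eqref{eq:linear} has absolute value less than $|L_g(x)|/M_g$. The sum has fewer than $M_g$ terms, so $L_g$ keeps its sign throughout $Q$. In both cases $g$ is constant on $Q$.
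\end{proof}

\begin{remark}
The trees may mention many more than $K$ variables in total, and one variable may influence most of the wires into a gate. Neither causes a loss. We look only at paths near $x$, and the plank lemma measures distance in units of each variable's own effect.
\end{remark}

The free gates are handled by a union bound.

\begin{lem}[One Free Layer]\label{lem:free}
Let $\tau\ge k+\log(4s)$ be an integer. Consider at most $s$ gates in $\g(k)$, each applied to functions on $\bits^N$ of decision tree depth at most $\tau$. There is a subcube of dimension at least $\lfloor N/(40\tau)\rfloor$ on which all of these gates have decision tree depth at most $\tau$.
\end{lem}

\begin{proof}
Sample $\rho\sim R_p$ with $p=1/(40\tau)$. By Theorem~\ref{thm:kumar}, some gate fails to simplify with probability at most $s2^{k-\tau}\le1/4$. With probability at least $1/2$, at least $\lfloor pN\rfloor$ variables are live. Hence some $\rho$ has both properties.
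\end{proof}

The last ingredient converts cost into fan-in. Hashing a sparse input into buckets is a familiar way to count in $\ac$; see, for example, \cite{RW91}. We let the free gates select a good hash function, so that a single threshold gate suffices.

\begin{lem}[Fan-in Reduction]\label{lem:hash}
Let $g$ be a threshold gate with fan-in $M$, cost $\kappa$, and integer weights of absolute value at most $2^k$. Put $\lambda=\lceil\log(2\kappa)\rceil+5$ and $b_0=\lceil\log(2^{k+1}M+1)\rceil$. Then $g$ is computed by a circuit of depth at most $6$ and size polynomial in $M$ and $k$, which consists of $\g(\lambda)$ gates and one threshold gate. That threshold gate has fan-in $\kappa b_0$, and its weights are positive integers with sum less than $\kappa2^{b_0}$.
\end{lem}

\begin{proof}
After negating inputs, we may assume that $g(y)=[\sum_iw_iy_i\ge\theta]$ with $\theta$ an integer, and that $g$ takes a fixed value $v$ whenever $y$ has at least $\kappa$ ones.

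Call a map $h:[M]\to[\kappa]$ \emph{good for $y$} if every bucket $h^{-1}(\beta)$ contains fewer than $\lambda$ ones of $y$. Suppose $y$ has fewer than $\kappa$ ones. By \eqref{eq:chernoff}, a uniformly random $h$ fails to be good for $y$ with probability at most $\kappa2^{-\lambda}\le1/2$. There are fewer than $(M+1)^\kappa$ such $y$. So there is a list of $R=\kappa\lceil\log(M+1)\rceil$ maps $h_1,\dots,h_R$ that contains a good map for each of them.

Let $A=2^kM$. For each $\ell\in[R]$ and $\beta\in[\kappa]$, introduce the following gates on the bucket $h_\ell^{-1}(\beta)$.
\begin{itemize}
\item A $\lambda$-$\OR$ gate reports whether the bucket is overloaded, meaning that it contains at least $\lambda$ ones.
\item Gates $e_{\ell,\beta,0},\dots,e_{\ell,\beta,b_0-1}$ output the binary digits of
\[ A+\sum_{i\in h_\ell^{-1}(\beta)}w_iy_i\ \in\ [0,2A] \]
if the bucket is not overloaded, and output $0$ if it is.
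\end{itemize}
All of these are $\g(\lambda)$ gates. An $\AND$ gate $G_\ell$ on the negated overload bits tests whether $h_\ell$ is good for $y$. Define
\[ z_{\beta,a}=\bigvee_{\ell=1}^R\big(G_\ell\wedge\neg G_1\wedge\dots\wedge\neg G_{\ell-1}\wedge e_{\ell,\beta,a}\big),
\qquad
T=\Big[\sum_{\beta=1}^\kappa\sum_{a=0}^{b_0-1}2^az_{\beta,a}\ge\theta+\kappa A\Big]. \]
If some $h_\ell$ is good, then the $z_{\beta,a}$ are the digits for the first good map, and so $T=g(y)$. If none is good, then $y$ has at least $\kappa$ ones, and so $g(y)=v$. We output $T\wedge\bigvee_\ell G_\ell$ if $v=0$, and $T\vee\neg\bigvee_\ell G_\ell$ if $v=1$. Since $\kappa\le M$, the stated bounds follow from the construction.
\end{proof}

We can now prove the simplification theorem.

\begin{proof}[Proof of Theorem~\ref{thm:simp}]
Replace every counting gate by the circuit of Lemma~\ref{lem:hash}, and give the new threshold gate the label of the old one. Labels still increase along paths, and each original gate is computed by a gate of the new circuit. The new circuit has the following properties.
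\begin{itemize}
\item Its depth is at most $6d$, and its size is $s'=(sk)^{O(1)}$.
\item Its free gates are in $\g(k')$ for some $k'=O(t)$.
\item Each counting gate has total weight less than $2^b$, for some $b=O(t)$.
\item Layer $i$ has total fan-in $O(t)\cdot K_i$.
\end{itemize}
Choose an integer $\tau=O(t)$ with $\tau\ge k'+\log(4s')$ and $\tau\ge\lceil\log(64\max\{n,s'\}^2)\rceil$.

Define the \emph{rank} of a free gate to be the largest label of a counting gate that has a path to it, or $0$ if there is none. We process the gates in phases $0,1,\dots,r$. The invariant is that every processed gate has decision tree depth at most $\tau$ on the current subcube. This holds for the input variables, and it is preserved when we pass to a smaller subcube.

Phase $0$ processes the free gates of rank $0$ in order of depth, using at most $6d$ applications of Lemma~\ref{lem:free}. Phase $i\ge1$ begins with the counting gates labeled $i$. All of their inputs were processed in earlier phases. So if the current dimension is $N$, we may apply Lemma~\ref{lem:count}, taking its parameter $K$ to be the larger of $N$ and the total fan-in of the layer. This makes each gate of the layer a function of at most $\Lambda\le\tau$ variables. The phase then processes the free gates of rank $i$ in order of depth, again with at most $6d$ applications of Lemma~\ref{lem:free}.

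It remains to track the dimension. Put $\Phi_i(N)=N^2/\max\{K_i,N\}$. By Lemmas~\ref{lem:free} and~\ref{lem:count}, there is a constant $a=a(d)$ with the following properties.
\begin{itemize}
\item If $N\ge t^a$, the free steps of a phase take dimension $N$ to at least $N/t^a$.
\item If $\Phi_i(N)\ge t^a$, the counting step of phase $i$ takes dimension $N$ to at least $\Phi_i(N)/t^a$.
\end{itemize}
The function $\Phi_i$ is increasing, and $\Phi_i(N/q)\ge\Phi_i(N)/q^2$ for $q\ge1$. Set $a_0=a$ and $a_i=2a_{i-1}+2a$, and choose $c\ge a_r$ so that $\tau\le ct$.

If $N_r<t^c$, a single point proves the theorem. Otherwise $N_i\ge N_r\ge t^{a_i}$ for all $i$. We show by induction that the dimension after phase $i$ is at least $N_i/t^{a_i}$. This is clear for $i=0$. For $i\ge1$, the dimension $N$ at the start of the phase satisfies
\[ \Phi_i(N)\ \ge\ N_i/t^{2a_{i-1}}\ \ge\ t^{2a}. \]
Both properties therefore apply, and they leave dimension at least $N_i/t^{2a_{i-1}+2a}=N_i/t^{a_i}$. After phase $r$, every gate has been processed.
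\end{proof}

\section{Applications of the Simplification Theorem}

\subsection{The Cost of Parity}

We prove a slightly stronger lower bound, which allows one more threshold gate at no charge.

\begin{thm}\label{thm:parity}
For all $d,r\ge1$ there is a constant $c$ such that the following holds. Let $C$ be a depth-$d$ size-$s$ $\gc(k)$ circuit with $r$ counting layers. Suppose that parity equals a threshold function, with arbitrary real weights, of the gates and inputs of $C$. Then $N_r\le t^c$. Moreover, if $n>t^c$, then $K\ge n\,(n/t^c)^{1/(2^r-1)}$.
\end{thm}

\begin{proof}
Let $c_0$ be the constant of Theorem~\ref{thm:simp}, and let $m\ge\lfloor N_r/t^{c_0}\rfloor$ be the dimension of the subcube it provides. On this subcube, every gate is a polynomial of degree at most $c_0t$. Perturb the top threshold so that equality never occurs. We obtain a polynomial $q$ of degree at most $c_0t$ whose sign is, up to a global sign, the parity character $\chi$ of the $m$ live variables. Then $\E[q\chi]\ne0$, so $m\le c_0t$. Hence $N_r<(c_0t+1)\,t^{c_0}\le t^c$ for a suitable constant $c$.

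Now put $\delta=\max\{1,K/n\}$. Since $\max\{K_i,N_{i-1}\}\le\delta n$, we have $N_i\ge N_{i-1}^2/(\delta n)$. Induction gives $N_i\ge n/\delta^{2^i-1}$, and therefore
\[ \delta^{2^r-1}\ge n/t^c. \]
If $n>t^c$, this forces $\delta>1$, so $K=\delta n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound is a special case of Theorem~\ref{thm:parity}. For the upper bound, let $\delta=n^{1/(2^r-1)}$ and $K_1=\dots=K_r=\delta n$. Then \eqref{eq:rec} gives $N_i=n/\delta^{2^i-1}$, so $N_r=1$. Apply Theorem~\ref{thm:upper}.
\end{proof}

\begin{remark}
Following one path of the output's decision tree shows that every such circuit is constant on a subcube of dimension at least $\lfloor N_r/t^{c_0}\rfloor-c_0t$. So the lower bound of Theorem~\ref{thm:main} holds for any function that is nonconstant on all subcubes of some fixed dimension. An example is $\mathsf{MOD}_q$ for fixed $q\ge2$.
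\end{remark}

\subsection{Threshold Circuits Without Free Gates}

\begin{proof}[Proof of Corollary~\ref{cor:pure}]
Let $W$ be the number of wires. Parity depends on every input, so $W\ge n$. We may assume $W\le n^2$, since otherwise there is nothing to prove. Remove the output gate and label every other gate by its depth. The result has $d-1$ counting layers, cost at most $W$, and $t=O(k+\log n)$. If $n\le t^c$, the claim follows from $W\ge n$. Otherwise it follows from Theorem~\ref{thm:parity}.
\end{proof}

\section{Open Problems}

\begin{itemize}
\item Does Theorem~\ref{thm:main} hold for arbitrary real weights? Lemma~\ref{lem:plank} pays for every scale that a weight might have, so a new way of choosing scales seems necessary.
\item What is the right base without free gates? The circuits of \cite{PS94} pay for the wires that carry the parity of a block to the next layer, and ours do not. Matching their base would require control over how many gates stay nonconstant on the subcube.
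\item Is the exponent $1/(3^r-1)$ of Theorem~\ref{thm:avg} optimal for computing parity on most inputs?
\item What is the optimal power of $t$? A sharp answer would contain both Theorem~\ref{thm:main} and Kumar's tight bound for $\gc(k)$.
\end{itemize}

\appendix
\section{Deferred Proofs}

Both constructions below use the standard way of computing the parity of a block from its thresholds, as in \cite{PS94}. On a block of $\beta$ bits, let $T_\kappa$ be the $\kappa$-$\OR$ gate, with $T_{\beta+1}=0$. The parity of the block is
\begin{equation}\label{eq:block}
\bigvee_{\kappa\le\beta,\ \kappa\text{ odd}}\big(T_\kappa\wedge\neg T_{\kappa+1}\big).
\end{equation}
This circuit has depth $3$, one counting layer, and cost at most $\beta^2$.

\subsection{Tightness of the Simplification Theorem}

\begin{thm}\label{thm:upper}
Let $K_1,\dots,K_r\ge0$ be budgets for which \eqref{eq:rec} gives $N_r\le1$. Then parity on $n$ bits has a circuit of depth at most $3r+2$ and size $O(n^2)$, made of $\AND$ and $\OR$ gates and $r$ layers of $\kappa$-$\OR$ gates, in which layer $i$ costs at most $2^iK_i$.
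\end{thm}

\begin{proof}
After stage $i$ we keep a list of $n_i\le2^i\max\{N_i,1\}$ bits whose parity equals that of the input. Initially the list is the input.

If $N_{i-1}\le1$ or $K_i\le N_{i-1}$, leave layer $i$ empty. The invariant is preserved, because $\max\{N_i,1\}=\max\{N_{i-1},1\}$.

Otherwise let $\beta=\lceil K_i/N_{i-1}\rceil\le2K_i/N_{i-1}$. Split the list into $\lceil n_{i-1}/\beta\rceil$ blocks of size at most $\beta$, and replace each block by its parity using \eqref{eq:block}. The cost is at most $n_{i-1}\beta\le2^iK_i$, and
\[ n_i\ \le\ n_{i-1}/\beta+1\ \le\ 2^{i-1}N_i+1\ \le\ 2^i\max\{N_i,1\}. \]
At the end at most $2^r$ bits remain, and a DNF computes their parity. Each stage adds depth at most $3$ and $O(n^2)$ wires.
\end{proof}

\subsection{Parity Is Cheaper on Average}

\begin{thm}\label{thm:avg}
For every $r\ge1$, there is a polynomial-size circuit of depth $3r$, with $r$ counting layers and cost $O(n^{1+1/(3^r-1)}\sqrt{\log n})$, that computes parity on at least a $1-1/n$ fraction of inputs.
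\end{thm}

\begin{proof}
Let $\delta=\lceil n^{1/(3^r-1)}\rceil$. In stage $i$, split the current list into blocks of size $\beta_i=\delta^{2\cdot3^{i-1}}$, where the last block may be shorter. After stage $i$ the list has $n_i=\lceil n/\delta^{3^i-1}\rceil$ bits, so $n_r=1$. For a block of size $\beta$, use \eqref{eq:block}, but keep only the terms with
\[ |\kappa-\beta/2|\le\sqrt{\beta\ln(2rn^2)}. \]
Stage $i$ then costs $O(n_{i-1}\sqrt{\beta_i\log n})=O(n\delta\sqrt{\log n})$.

On a uniform input, the correct values of the bits entering each stage are independent and uniform. By Hoeffding's inequality, the Hamming weight of a given block falls outside the retained range with probability at most $1/(rn^2)$. There are at most $rn$ blocks in total. Hence, with probability at least $1-1/n$, every stage is correct.
\end{proof}

\end{document}
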